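\documentclass[12pt,draftcls,onecolumn,a4paper]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\SN}{{\rm SN}}
\newcommand{\PVM}{{\rm PVM}}
\newcommand{\POVM}{{\rm POVM}}

\title{Noise Thresholds for Genuine High-Dimensional Quantum Steering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Genuine high-dimensional steering certifies the Schmidt number of an entangled state without trusting the devices of one party. We consider the $d\times d$ isotropic state and ask at which visibility steering rules out Schmidt number $n$. Equivalently, we ask how much white noise is needed before all measurements in dimension $d$ can be simulated in dimension $n$. The known bounds on this threshold are about $n/d$ and $\sqrt{n/d}$. We determine it up to a factor $1+o(1)$, uniformly in $n$, and show that it is asymptotically the same for projective and for general measurements. It is $(1+o(1))n/d$ as soon as $n\gg\ln d$. For projective measurements we also find the second-order term for every $n$, which has a transition at $n\approx d^{2/3}$. It follows that the certified Schmidt number falls short of the true one by a bounded amount at fixed visibility, and by about $0.835\,d^{1/3}$ at the worst visibility. Finally, we compare our formulas with earlier bounds and with published numerical values.
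\end{abstract}

\section{Introduction}
\label{sec:intro}

In high-dimensional quantum systems, entanglement can tolerate far more noise than it does between qubits. Its dimensionality is measured by the Schmidt number \cite{TH00}, which is easy to bound from below when both parties trust their devices. Steering \cite{WJD07} removes the need to trust one party, and it too can certify the Schmidt number \cite{DSU21}. Analytical criteria \cite{DSU21,Des22} and semidefinite hierarchies \cite{GPSG23,DRT24} are available for specific finite sets of measurements.

The limit of this method is reached when the untrusted party may be asked for any measurement. The standard benchmark is the isotropic state, a maximally entangled $d\times d$ state of weight $\eta$ mixed with white noise. Its Schmidt number exceeds $n$ once the visibility $\eta$ exceeds about $n/d$. To detect this by steering, one needs the noisy measurements to be impossible to simulate in dimension $n$ \cite{ISD22,JUC23}.

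For projective measurements, \cite{ISD22} expresses the critical visibility as the expected value of a random semidefinite program, evaluates it numerically for $d\le6$, and proves an upper bound of about $\sqrt{n/d}$. A closed form is known for $n=1$ \cite{WJD07}. The extension to general measurements (POVMs) is posed as an open question in \cite{JUC23}. These bounds leave open whether a state of visibility $\eta$ can be certified to have Schmidt number near its true value $\eta d$, or only near $\eta^2d$.

We show that the first alternative holds. We obtain the threshold to first order for all $n$, for projective measurements and for POVMs alike, and we obtain its second-order term for projective measurements. The second-order term comes from a tradeoff. A simulator that projects onto a random subspace gains by favoring the outcomes that lie unusually close to this subspace, but it loses by distorting its measurement in order to do so.

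\section{System Model}
\label{sec:model}

Alice and Bob share the state $\rho_\eta=\eta\,\Phi+(1-\eta)I/d^2$, where $\Phi$ is the maximally entangled state on $\CC^d\otimes\CC^d$. All measurements have finitely many outcomes. If Alice measures the POVM $\{M_a\}$, Bob is left with the subnormalized states $\Lambda_\eta(M_a)^{\sf T}/d$, where
\begin{equation}
\Lambda_\eta(M)=\eta M+(1-\eta)\tr(M)\,I/d .
\end{equation}

A family of POVMs on $\CC^d$ is \emph{$n$-simulable} \cite{ISD22} if there is a random $n\times d$ matrix $K$ with $\EE[K^*K]=I$ such that every member of the family has the form $\{\EE[K^*N_a(K)K]\}_a$, where $\{N_a(K)\}_a$ is a POVM on $\CC^n$. The law of $K$ describes the compression, and it may not depend on the member. Bob's states can be produced from shared randomness and entanglement of Schmidt number at most $n$ if and only if the POVMs $\{\Lambda_\eta(M_a)\}$ are $n$-simulable \cite[Theorem 2]{JUC23}.

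For $1\le n<d$, let $\eta_\PVM$ and $\eta_\POVM$ be the suprema of the $\eta$ for which all noisy projective measurements, respectively all noisy POVMs, are $n$-simulable. The state $\rho_\eta$ has Schmidt number at most $n$ exactly when $\eta\le\eta_\SN=(dn-1)/(d^2-1)$ \cite{TH00}. For each of the three thresholds we define the \emph{excess} $\Delta$ by
\begin{equation}\label{eqn:excess}
\eta=\frac{n-1+\Delta}{d-1}.
\end{equation}
Thus $\Delta_\SN=(d-n)/(d+1)$ lies in $(0,1)$. The differences $\Delta_\PVM-\Delta_\SN$ and $\Delta_\POVM-\Delta_\SN$ measure the cost of not trusting Alice, in units of Schmidt number. Limits are taken as $d\to\infty$ along arbitrary sequences $n=n(d)$, and $\sim$ means that the ratio tends to one.

\section{Background}
\label{sec:background}

\subsection{Random Subspace Compression}

Let $V$ consist of the first $n$ rows of a Haar distributed $d\times d$ unitary. Then $P=V^*V$ projects onto a uniformly random $n$-dimensional subspace. The choice $K=\sqrt{d/n}\,V$ and $N_a=VM_aV^*$ simulates $\frac dn\EE[PM_aP]=\Lambda_{\eta_\SN}(M_a)$ for every POVM. Hence
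\begin{equation}\label{eqn:order}
0<\Delta_\SN\le\Delta_\POVM\le\Delta_\PVM .
\end{equation}

For a matrix $K$ with columns $k_1,\dots,k_d\in\CC^n$, let $\Sc(K)=\max\sum_ak_a^*N_ak_a$, where the maximum is over POVMs on $\CC^n$. It is shown in \cite[Claim 3]{ISD22} that
\begin{equation}\label{eqn:var}
n+\Delta_\PVM=\frac dn\,\EE\,\Sc(V).
\end{equation}
Let $G$ be an $n\times d$ matrix of i.i.d.\ unit variance complex Gaussians. We may also compress with $K=G/\sqrt n$ and use the POVM that attains $\Sc(G)$. After averaging over permutations and phases of the basis, this simulates a noisy basis measurement with $1+(d-1)\eta=\EE\,\Sc(K)$. By unitary invariance the same compression serves every basis, so
\begin{equation}\label{eqn:gauss}
n+\Delta_\PVM\ge\frac1n\,\EE\,\Sc(G).
\end{equation}

\subsection{Gamma and Gaussian Tails}

The squared length $\gamma$ of a column of $G$ is Gamma$(n)$ distributed. The Chernoff exponent of $\gamma-n$ is $J_n(t)=t-n\ln(1+t/n)$ for $t\ge0$. We denote its inverse by $y_n$. This function is concave, and
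\begin{equation}\label{eqn:y}
\max\{\sqrt{2nL},L\}\le y_n(L)\le\sqrt{2nL}+L .
\end{equation}
The Chernoff bound, together with Stirling's formula for the density on $[n+t,n+t+\sqrt n]$, gives
\begin{equation}\label{eqn:tail}
\Pr(\gamma>n+t)=e^{-J_n(t)}d^{o(1)}\qquad\text{whenever } J_n(t)=O(\ln d).
\end{equation}
For a standard real Gaussian $Z$ and $\tau>0$ we also define
\begin{equation}\label{eqn:psi}
\psi(\tau)=\min_{z\in\mathbb R}\Big\{z+\frac\tau4+\frac1\tau\,\EE(Z-z)_+^2\Big\}.
\end{equation}
The minimizer solves $\EE(Z-z)_+=\tau/2$. The function $\psi$ is positive and continuous, with $\psi(\tau)\sim\sqrt{2\ln(1/\tau)}$ as $\tau\to0$ and $\psi(\tau)\sim1/\tau$ as $\tau\to\infty$.

\section{Analysis and Results}
\label{sec:results}

We begin with two bounds on $\Sc$, and then treat projective and general measurements in turn.

\subsection{Preliminary Bounds}

The following lemma combines Belavkin's weighted square-root measurement \cite{Bel75} with weak duality for state discrimination \cite{YKL75}.

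\begin{lemma}\label{lem:1}
For every diagonal $W\succeq0$ of trace one and every $n\times n$ matrix $C\succ0$,
\begin{equation*}
\big(\tr\sqrt{KWK^*}\big)^2\le\Sc(K)\le\tr(C^{-1})\,\max_a k_a^*Ck_a .
\end{equation*}
\end{lemma}

\begin{IEEEproof}
Let $A=KWK^*$. The operators $W_{aa}A^{-1/2}k_ak_a^*A^{-1/2}$ sum to the projector onto the range of $A$. They achieve $\sum_aW_{aa}(k_a^*A^{-1/2}k_a)^2\ge(\tr A^{1/2})^2$, by Jensen's inequality. The upper bound follows from $k_ak_a^*\preceq(k_a^*Ck_a)C^{-1}$.
\end{IEEEproof}

\begin{thm}\label{thm:1}
For all $1\le n<d$, we have $\Delta_\PVM\le y_n(\ln d)\le\sqrt{2n\ln d}+\ln d$.
\end{thm}

\begin{IEEEproof}
Let $X_a=dP_{aa}-n$. Equation (\ref{eqn:var}) and Lemma \ref{lem:1} with $C=I$ give $\Delta_\PVM\le\EE\max_aX_a$. The entry $P_{aa}$ is Beta$(n,d-n)$ distributed, so its product with an independent Gamma$(d)$ variable has the law of $\gamma$. By Jensen's inequality, $\EE f(X_a)\le\EE f(\gamma-n)$ for convex $f$. Hence $\EE\max_aX_a\le\lambda^{-1}\ln(d\,\EE e^{\lambda(\gamma-n)})$ for all $\lambda\in(0,1)$. The infimum over $\lambda$ is $y_n(\ln d)$ \cite[Section 2.5]{BLM13}.
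\end{IEEEproof}

\subsection{Threshold for projective measurements}

Theorem \ref{thm:1} ignores the cost of distorting the measurement. Accounting for this cost gives the exact asymptotics of the excess.

\begin{thm}\label{thm:2}
As $d\to\infty$,
\begin{align}
\Delta_\PVM&\sim y_n\big(\ln(d/n^{3/2})\big)&&\text{if } n\le d^{3/5},\label{eqn:small}\\
\Delta_\PVM+1&\sim\sqrt n\;\psi\big(n^{3/2}/d\big)&&\text{if } n/\ln d\to\infty .\label{eqn:large}
\end{align}
\end{thm}

\begin{IEEEproof} See Appendices \ref{app:small} and \ref{app:large}. \end{IEEEproof}

The two ranges cover all $n$, and the formulas agree where the ranges overlap. The excess is about $\ln d$ for $n\ll\ln d$, and it grows as $\sqrt{2n\ln(d/n^{3/2})}$ for $\ln d\ll n\ll d^{2/3}$. For $n\gg d^{2/3}$ it falls again, as $(1+o(1))\frac dn-1$.

\subsection{Threshold for general measurements}

Formula (\ref{eqn:var}) relies on the symmetries of a basis, which force the simulated noise to be white. A general POVM has no such symmetry, so the simulation must be built to have white noise.

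\begin{thm}\label{thm:3}
Fix $\alpha>0$. If $n\le d^{1/2-\alpha}$, then
\begin{equation}\label{eqn:povm}
\Delta_\POVM\ge(1-o(1))\,y_n\big(\ln(d/n^2)\big).
\end{equation}
Moreover, uniformly over all $1\le n<d$,
\begin{equation}\label{eqn:first}
\eta_\POVM\sim\eta_\PVM\sim\frac{n+y_n(\ln d)}{d}.
\end{equation}
\end{thm}

\begin{IEEEproof} See Appendix \ref{app:povm}. \end{IEEEproof}

In particular, $\eta_\POVM\sim\eta_\SN$ if and only if $n/\ln d\to\infty$. Theorems \ref{thm:2} and \ref{thm:3} also show that $\Delta_\POVM\sim\Delta_\PVM$ for $n=d^{o(1)}$, and that the two excesses have the same order for $n\le d^{1/2-\alpha}$.

\subsection{Loss in certified Schmidt number}

Let $s(\eta)$ be the Schmidt number of $\rho_\eta$. Let $\hat s(\eta)$ be the number certified by steering with all projective measurements, i.e., the least $n$ with $\eta\le\eta_\PVM$ (or $d$ if there is none).

\begin{thm}\label{thm:4}
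Let $c_*=\max_{\tau>0}\tau^{1/3}\psi(\tau)\approx0.835$. Then
\begin{equation*}
\max_{0\le\eta\le1}\,[s(\eta)-\hat s(\eta)]\sim c_*\,d^{1/3}.
\end{equation*}
For fixed $\eta\in(0,1)$, we have $s(\eta)-\hat s(\eta)\le1+(1-\eta)^2/\eta+o(1)$.
\end{thm}

\begin{IEEEproof}
By (\ref{eqn:excess}), whenever $\hat s<s$ we have
\begin{equation*}
s-1+\Delta_\SN(s-1)<1+(d-1)\eta\le\hat s+\Delta_\PVM(\hat s),
\end{equation*}
where the argument of each excess is the value of $n$. Conversely, $s-\hat s\ge\Delta_\PVM(n)-1$ at $\eta=\eta_\PVM(n)$. The largest loss is therefore within one of $\max_n\Delta_\PVM(n)$. Since $\sqrt n=\tau^{1/3}d^{1/3}$ for $\tau=n^{3/2}/d$, Theorem \ref{thm:2} gives the first claim. For fixed $\eta$, both $s/d$ and $\hat s/d$ tend to $\eta$. Then $\Delta_\PVM(\hat s)\to1/\eta-1$ and $\Delta_\SN(s-1)\to1-\eta$, which gives the second claim.
\end{IEEEproof}

For example, at any fixed visibility above $0.382$ the loss is at most one when $d$ is large. The upper bound also applies beyond isotropic states. Twirling with local unitaries $U\otimes\overline U$ makes any state isotropic, and it preserves both the fidelity $F$ with $\Phi$ and the existence of a model with Schmidt number $n$. Thus steering certifies Schmidt number at least $dF-(c_*+o(1))d^{1/3}$ for every state. With trusted devices the fidelity criterion gives $dF$ \cite{TH00}.

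\section{Comparison and Numerical Values}
\label{sec:comparison}

\subsection{Earlier bounds}

The upper bound of \cite{ISD22} is
\begin{equation}\label{eqn:old}
\eta_\PVM\le\frac{d\sqrt{(n+1)/(d+1)}-1}{d-1}.
\end{equation}
For $d=1000$ and $n=100$ it places the threshold between $0.099$ and $0.317$, while Theorem \ref{thm:1} lowers the upper end to $0.144$. The right side of (\ref{eqn:old}) is quoted as a sufficient condition for simulability in the arXiv version of \cite{JUC23}. Theorem \ref{thm:1} shows that it is not sufficient.

\subsection{Small dimensions}

For $n\gg d^{2/3}$, Theorem \ref{thm:2} gives the approximation $\eta_\PVM\approx(n-2+d/n)/(d-1)$. Table \ref{tab1} compares it with the values computed by sampling in \cite{ISD22}, for $4\le d\le6$ and $n>d/2$. The agreement is close even in these dimensions.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c|c}
$(d,n)$ & $\eta_\SN$ & Sampled value \cite{ISD22} & Approximation & Bound (\ref{eqn:old})\\ \hline
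$(4,3)$ & 0.73 & 0.77 & 0.78 & 0.86\\
$(5,3)$ & 0.58 & 0.64 & 0.67 & 0.77\\
$(5,4)$ & 0.79 & 0.81 & 0.81 & 0.89\\
$(6,4)$ & 0.66 & 0.70 & 0.70 & 0.81\\
$(6,5)$ & 0.83 & 0.84 & 0.84 & 0.91
\end{tabular}
\caption{Critical visibility for all projective measurements}\label{tab1}
\end{table}

\section{Conclusion}
\label{sec:concl}

Trust in one party can be dropped at almost no cost in certified Schmidt number. We have determined the steering threshold of isotropic states to first order for all $n$ and all measurements, and to second order for projective measurements. Our second-order results for POVMs are partial. They are sharp for $n=d^{o(1)}$ and give the right order up to $n=d^{1/2-\alpha}$, so the worst-case loss with POVMs is only shown to lie between $d^{1/4-o(1)}$ and $(c_*+o(1))d^{1/3}$. We also leave open whether $\eta_\POVM=\eta_\PVM$ in each finite dimension, and how many settings are needed to approach these thresholds.

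\appendices

\section{Proof of Theorem \ref{thm:2} for $n\le d^{3/5}$}\label{app:small}

In all appendices, $\|\cdot\|$ is the operator norm (the Euclidean norm for vectors) and $\|\cdot\|_F$ is the Frobenius norm. A quantity is \emph{negligible} if it is $O(d^{-D})$ for every $D$. We write $\xi\prec\ell$, or $\xi=O_\prec(\ell)$, if $\Pr(|\xi|>d^\epsilon\ell)$ is negligible for every $\epsilon>0$. Such bounds hold simultaneously for polynomially many variables. Since $0\le\frac dn\Sc(V)\le d$, events of negligible probability may be ignored in (\ref{eqn:var}).

Let $L=\ln(d/n^{3/2})\ge\frac1{10}\ln d$ and $y=y_n(L)$, and fix $\epsilon\in(0,1)$. Write the columns of $G$ as $g_a=\sqrt{\gamma_a}\,u_a$. The $u_a$ are independent uniform unit vectors, and they are independent of the $\gamma_a$. By convexity, $J_n((1-\epsilon)y)\le(1-\epsilon)L$ and $J_n((1+\epsilon)y)\ge(1+\epsilon)L$.

\emph{Lower bound.} Let $m=\lceil n^{3/2}\ln d\rceil$, and let $\gamma_{(m)}$ be the $m$th largest $\gamma_a$. By (\ref{eqn:tail}), the expected number of $\gamma_a$ above $n+(1-\epsilon)y$ is at least $n^{3/2}d^{\epsilon/10-o(1)}$. So $\gamma_{(m)}\ge n+(1-\epsilon)y$ except with negligible probability. Let $A=\sum u_au_a^*$, summed over the $m$ longest columns. Then $\tr A=m$ and $\EE\tr A^2\le m+m^2/n$, and
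\begin{equation*}
n+\Delta_\PVM\overset{(a)}{\ge}\frac{\EE\gamma_{(m)}}{nm}\,\EE(\tr\sqrt A)^2
\overset{(b)}{\ge}\frac{\EE\gamma_{(m)}}{nm}\,\frac{m^3}{\EE\tr A^2}
\ge\frac{\EE\gamma_{(m)}}{1+n/m}.
\end{equation*}
Step (a) uses (\ref{eqn:gauss}) and Lemma \ref{lem:1} with $W$ uniform on these columns. Step (b) uses H\"older's inequality $(\tr A)^3\le(\tr\sqrt A)^2\tr A^2$ and then Jensen's inequality. As $(n+y)n/m=o(y)$, we get $\Delta_\PVM\ge(1-\epsilon-o(1))y$.

\emph{Upper bound.} If $\ln n=o(\ln d)$, then Theorem \ref{thm:1} and concavity give $\Delta_\PVM\le y\ln d/L\sim y$. Passing to subsequences, we may therefore assume $n\ge d^\alpha$ for some $\alpha>0$. Put $c=(1+\epsilon)y$ and
\begin{equation*}
\theta_b=\frac2n(\gamma_b-n-c)_+,\qquad B=\sum_b\theta_b\Big(u_bu_b^*-\frac In\Big).
\end{equation*}
Perturbations of the identity of this kind are familiar from ellipsoid fitting \cite{KD23,BMMP24}. We have $\theta_b\prec n^{-1/2}$, and the number of nonzero $\theta_b$ is $O_\prec(1+n^{3/2}d^{-\epsilon/10})$. Hence $\sum_b\theta_b^2\prec\omega:=1+\sqrt n\,d^{-\epsilon/10}$.

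Now condition on the $\gamma_b$. The summands of $B$ are independent and centered, with total variance at most $\sum_b\theta_b^2/n$. Given $u_a$, the variables $n|u_a^*u_b|^2$, $b\ne a$, are independent and subexponential with mean one. The matrix \cite{Tro12} and scalar Bernstein inequalities give
\begin{equation*}
\|B\|\prec\sqrt{\omega/n},\qquad\sum_{b\ne a}\theta_b\Big(|u_a^*u_b|^2-\frac1n\Big)\prec\frac{\sqrt\omega}n .
\end{equation*}
The term $b=a$ contributes $\gamma_a\theta_a(1-1/n)\ge(\gamma_a-n-c)_+$ to $g_a^*Bg_a$. Therefore
\begin{equation*}
\max_a g_a^*(I-B)g_a\le n+c+O_\prec(\sqrt\omega).
\end{equation*}

We realize $V$ as $(GG^*)^{-1/2}G$ and write $GG^*/d=I+E$. Standard Wishart estimates \cite{Ver18} give $\|E\|\prec\sqrt{n/d}$ and $\tr E\prec\sqrt{n/d}$. Apply Lemma \ref{lem:1} with $C=(GG^*)^{1/2}(I-B)(GG^*)^{1/2}$. Since $\tr B=0$,
\begin{align*}
\frac dn\Sc(V)&\le\frac1n\tr\big[(I-B)^{-1}(I+E)^{-1}\big]\,\max_ag_a^*(I-B)g_a\\
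&\le\big(1+O(|\tr E|/n+\|B\|^2+\|E\|^2)\big)\big(n+c+O_\prec(\sqrt\omega)\big)\\
&=n+c+O_\prec(\omega+n^2/d).
\end{align*}
Here $n^2/d\le n^{1/3}$, so the error is smaller than $\sqrt n\le y$ by a power of $d$. Thus $\Delta_\PVM\le(1+\epsilon+o(1))y$, and (\ref{eqn:small}) follows. If also $n/\ln d\to\infty$, then $y\sim\sqrt{2nL}$ by (\ref{eqn:y}), which is (\ref{eqn:large}) in this range.

\section{Proof of Theorem \ref{thm:2} for $n>d^{3/5}$}\label{app:large}

We construct a single matrix $B$ that makes both sides of Lemma \ref{lem:1} tight.

\subsection{A scalar problem}

Let $v_a$ be the columns of $V$, and let $X_a=d\|v_a\|^2-n$ and $X=X_1$. Then $\EE X=0$ and $\Var X=n(d-n)/(d+1)$. The comparison in the proof of Theorem \ref{thm:1} gives $\EE X^4=O(n^2)$. Put $\kappa=n^2/(4d)$ and
\begin{equation}\label{eqn:R}
R=\min_c\Big\{c+\kappa+\frac{\EE(X-c)_+^2}{4\kappa}\Big\}.
\end{equation}
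From now on $c$ is the minimizer. It satisfies $\EE(X-c)_+=2\kappa$, and so $c+2\kappa=\EE(c-X)_+\ge0$. The function $h(x)=(x-c)_+-2\kappa$ is $1$-Lipschitz and has $\EE h(X)=0$, so $|h(x)|\le|x|+\sqrt n$. With $Q=\EE h(X)^2/(4\kappa)$, direct expansion gives
\begin{equation}\label{eqn:ids}
R=c+2\kappa+Q=\frac{\Var X-\Var(c-X)_+}{4\kappa},\qquad
\beta:=\frac{\EE[Xh(X)]}{4\kappa}=\frac{R+Q}2 .
\end{equation}
In particular $0\le Q\le\beta\le R\le d/n$. With $\tau=n^{3/2}/d=4\kappa/\sqrt n$, we claim that
\begin{equation}\label{eqn:Rasym}
R+1\sim\sqrt n\,\psi(\tau),\qquad\text{and hence}\qquad R+1=\Omega\big(\min\{\sqrt n,d/n\}\big).
\end{equation}

If $\tau\to\infty$, then $c\le\sqrt n-2\kappa$ gives $c/\sqrt n\to-\infty$, and the fourth moment bound gives $\Var(c-X)_+=o(n)$. So $R+1\sim d/n=\sqrt n/\tau$ by (\ref{eqn:ids}). If $\tau$ is bounded, then $n=O(d^{2/3})$. By Stirling's formula the density of $X/\sqrt n$ is then $1+o(1)$ times the Gaussian density, uniformly on $|z|\le\ln d$, and the tails beyond this range are negligible. Substitute $c=z\sqrt n$ in (\ref{eqn:R}). Since $\tau\ge d^{-1/10}$, the minimizers in (\ref{eqn:R}) and (\ref{eqn:psi}) both lie in $[-\tau/2,O(\sqrt{\ln d})]$. On this interval the two second moments agree up to a factor $1+o(1)$, and (\ref{eqn:Rasym}) follows.

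It remains to prove that $\Delta_\PVM=R+o(R+1)$.

\subsection{The matrix $B$}

Let $\theta_a=h(X_a)/(4\kappa)\ge-\frac12$ and $B=\sum_a\theta_av_av_a^*$. Then $\EE\theta_a=0$ and $\EE\tr B=\beta$. Define the centered variables $r_a$ by
\begin{equation}\label{eqn:r}
d\,v_a^*Bv_a=h(X_a)+\beta+r_a .
\end{equation}

\begin{lemma}\label{lem:2}
$\|B\|\prec\sqrt d/n$ and $r_a\prec\sqrt{d/n}$.
\end{lemma}

\begin{IEEEproof}
Haar measure on the unitary group satisfies a logarithmic Sobolev inequality with constant $O(1/d)$ in the Frobenius metric \cite{MM13}. Consequently, an $\ell$-Lipschitz function $F$ of $V$ obeys $\Pr(|F-\EE F|>u)\le2e^{-\Omega(du^2/\ell^2)}$. Also, $\|F-\EE F\|_{L^k}\le O(\sqrt{k/d})\,\|\nabla F\|_{L^k}$ for $k\ge2$ \cite{AS94}. So if $|\nabla F|$ is polynomially bounded and $|\nabla F|\prec\ell$, with $\ell\ge d^{-O(1)}$, then $F-\EE F\prec\ell/\sqrt d$.

Let $p=n/d$. Applying this first to $\|v_a\|$ and then to $P_{ab}=v_a^*v_b$ gives
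\begin{equation}\label{eqn:entries}
\|v_a\|\prec\sqrt p,\qquad X_a\prec\sqrt n,\qquad\theta_a\prec1/\tau,\qquad P_{ab}\prec\sqrt n/d\quad(a\ne b).
\end{equation}
The gradient of $\theta_b$ with respect to $v_b$ has norm at most $2d\|v_b\|/(4\kappa)$. This is $O(\sqrt d/\tau)$ when $\|v_b\|^2\le2p$.

We first bound $\|B\|$. Let $t=d^\epsilon$ with $\epsilon$ small. Define $\tilde\theta_b$ as $\theta_b$ with $X_b$ clipped to $[-t\sqrt n,t\sqrt n]$, so that $|\tilde\theta_b|\le2t/\tau$. For a unit vector $x\in\CC^n$ let $s_b=|x^*v_b|$, and note that $\sum_bs_b^2=1$. Put
\begin{equation*}
F_x=\sum_b\tilde\theta_b\min\{s_b^2,t^2/d\},\qquad H_x=\Big(\sum_b\big(s_b-t/(2\sqrt d)\big)_+^2\Big)^{1/2}.
\end{equation*}
Except with negligible probability no clipping occurs, and then $|x^*Bx-F_x|\le8tH_x^2/\tau$ for all $x$. The gradient of $F_x$ with respect to $v_b$ has norm $O(ts_b/\tau)$, so $F_x$ is $O(t/\tau)$-Lipschitz. The function $H_x$ is $1$-Lipschitz.

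For fixed $x$, we have $H_x=0$ and $F_x=x^*Bx$ except with negligible probability. Up to negligible terms, therefore, $\EE H_x=0$ and $\EE F_x=\beta/n\le\sqrt d/n$. Take a $\frac14$-net of at most $9^{2n}$ unit vectors. By a union bound, with probability $1-O(e^{-n})$ we have $|F_x-\EE F_x|=O(t\sqrt p/\tau)$ and $H_x=O(\sqrt p)$ on the whole net. Since $\sqrt p/\tau=\sqrt d/n$, this gives $\|B\|=O(t\sqrt d/n)$.

We now bound $r_a$. We have
\begin{equation*}
d\,v_a^*Bv_a-h(X_a)=h(X_a)\big[(1+X_a/n)^2-1\big]+\zeta_a,\qquad\zeta_a=d\sum_{b\ne a}\theta_b|P_{ab}|^2 .
\end{equation*}
The first term on the right is $O_\prec(1)$ by (\ref{eqn:entries}). The gradients of $\zeta_a$ satisfy
\begin{align*}
\|\nabla_{v_b}\zeta_a\|&\prec d\Big(\frac{\sqrt d}\tau\cdot\frac n{d^2}+\frac1\tau\cdot\frac{\sqrt n}d\sqrt p\Big)=2\sqrt{d/n}\qquad(b\ne a),\\
\|\nabla_{v_a}\zeta_a\|&=2d\,\|Bv_a-\theta_aP_{aa}v_a\|\prec d\sqrt p\,\frac{\sqrt d}n=\frac d{\sqrt n}.
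\end{align*}
Thus $|\nabla\zeta_a|\prec d/\sqrt n$, and $\zeta_a-\EE\zeta_a\prec\sqrt{d/n}$.
\end{IEEEproof}

Since $\sqrt d/n\le d^{-1/10}$, we may assume $\|B\|=o(1)$ below. By (\ref{eqn:r}), $\EE\tr B^2=\sum_a\EE[\theta_av_a^*Bv_a]=Q+\EE[\theta_1r_1]$. The Cauchy--Schwarz inequality gives $|\EE[\theta_1r_1]|\le d^{o(1)}\sqrt Q/\tau$. As $\tau^{-2}\le d^{-1/10}\min\{\sqrt n,d/n\}$, (\ref{eqn:Rasym}) yields
\begin{equation}\label{eqn:B2}
\EE\tr B^2=Q+o(R+1).
\end{equation}

\subsection{Lower bound}

Let $\bar\theta=\frac1d\sum_a\theta_a$, and apply Lemma \ref{lem:1} with $W_{aa}$ proportional to $1+2\theta_a$. Since $VV^*=I$,
\begin{equation*}
\frac dn\Sc(V)\ge\frac{(\tr\sqrt{I+2B})^2}{n(1+2\bar\theta)}\ge2\tr\sqrt{I+2B}-n(1+2\bar\theta).
\end{equation*}
(If all weights vanish, the last expression is zero and the bound is trivial.) Expanding the square root and taking expectations, we obtain from (\ref{eqn:ids}) and (\ref{eqn:B2}) that
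\begin{equation*}
\Delta_\PVM\ge2\beta-Q-o(R+1)=R-o(R+1).
\end{equation*}

\subsection{Upper bound}

Let $b_0=c+2\kappa-\beta$, so that $|b_0|\le R$. Since $x-h(x)\le c+2\kappa$, (\ref{eqn:r}) gives $d\,v_a^*(I-B)v_a\le n+b_0-r_a$. Lemma \ref{lem:1} with $C=I-B$ now gives
\begin{equation}\label{eqn:up}
\frac dn\Sc(V)\le n+\tr B+(1+o(1))\tr B^2+b_0+o(R)+O(\max_a|r_a|).
\end{equation}
The expectation of the right side is at most $n+R+o(R+1)+d^{o(1)}\sqrt{d/n}$. For $n\le d^{9/10}$ the last term is $o(R+1)$ by (\ref{eqn:Rasym}), and the proof is complete.

For $n>d^{9/10}$ we remove the residuals $r_a$ exactly. Realize $V$ through $G$ as in Appendix \ref{app:small}. Let $T_{ab}=|u_a^*u_b|^2-1/n$ for $a\ne b$, and $T_{aa}=0$. The covariance of $u_au_a^*-I/n$ is $1/(n(n+1))$ times the identity on traceless Hermitian matrices. So each term of $\tr T^4$ with four distinct indices has mean $(n^2-1)/(n(n+1))^4$. There are $O(d^3)$ other terms, each of mean $O(n^{-4})$. Hence $\EE\tr T^4=O(d^{-3/5})$.

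It follows that there is an event $\mathcal G$ of probability $1-O(d^{-3/5})$ on which $\|T\|\le\frac14$, $\|G\|^2\le9d$, and all $\gamma_a\ge n/2$. On $\mathcal G$ the Gram matrix of the $u_au_a^*$ is at least $I/2$, so for all real $z_1,\dots,z_d$,
\begin{equation*}
\Big\|\sum_az_av_av_a^*\Big\|_F\ge\frac1{\|G\|^2}\Big\|\sum_az_a\gamma_au_au_a^*\Big\|_F\ge\frac n{26\,d}\,\|z\|.
\end{equation*}
The equations $d\,v_a^*B'v_a=-r_a$ therefore have a Hermitian solution with $\|B'\|_F\le26\|r\|/n\prec d^{-7/20}$. On $\mathcal G$ we use $C=I-B-B'$, and elsewhere we keep $C=I-B$.

On $\mathcal G$ this deletes the last term of (\ref{eqn:up}) and adds $\tr B'+o(1)$, where $\tr B'=-\frac1d\sum_ar_a$. The $r_a$ are centered and are $O_\prec(d^{1/20})$. So both $\EE[1_{\mathcal G}\tr B']$ and $\EE[1_{\mathcal G^c}\max_a|r_a|]$ are $o(1)$. Again $\Delta_\PVM\le R+o(R+1)$.

\section{Proof of Theorem \ref{thm:3}}\label{app:povm}

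Every POVM is a coarse-graining of one of the form $M_a=w_a\Pi_a$, where $\Pi_a=\phi_a\phi_a^*$ and $\|\phi_a\|=1$, so it suffices to treat these. Let $\mu_a=w_a/d$, so that $\sum_a\mu_a=1$. We compress with $K=G/\sqrt n$. As in the hidden state models of \cite{Bar02,APB07}, we accept outcomes whose overlap exceeds a threshold, and assign the remaining weight at random. All estimates below are uniform in the POVM.

Fix $\epsilon\in(0,1)$. Let $y=y_n(\ln(d/n^2))$, $q=n+(1-\epsilon)y$ and $\nu=\Pr(\gamma>q)$. By (\ref{eqn:tail}) and convexity of $J_n$, we have $d\nu\ge n^2d^{\alpha\epsilon}$ for large $d$. Define
\begin{equation*}
\Psi(g)=\frac n\nu\,1\{\|g\|^2>q\}\,\frac{gg^*}{\|g\|^2},\qquad S=\sum_a\mu_a\Psi(G\phi_a).
\end{equation*}
For a standard Gaussian vector $g\in\CC^n$ we have $\EE\Psi(g)=I$.

\emph{Concentration of $S$.} The vectors $G\phi_a$ are dependent. However, the orthogonal projections $G\mapsto G\Pi_a$, weighted by $w_a$, sum to the identity. The geometric Brascamp--Lieb inequality \cite{Bal89,Bar98} therefore gives
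\begin{equation*}
\EE\prod_af(G\phi_a)^{w_a}\le\prod_a\big(\EE f(g)\big)^{w_a}=\big(\EE f(g)\big)^d\qquad\text{for all } f\ge0 .
\end{equation*}
Take $f=\exp(\lambda\,x^*\Psi x)$ for a unit vector $x$ and real $\lambda$. We see that $x^*Sx$ obeys the same Chernoff bounds as an average of $d$ independent copies of $x^*\Psi(g)x$. The $k$th moment of this variable is at most $k!\,\nu^{1-k}$. Let $\delta=n^{-1/2}d^{-\alpha\epsilon/4}$. Bernstein's inequality and a $\frac14$-net give
\begin{equation*}
\Pr(\|S-I\|>\delta)\le2\cdot9^{2n}e^{-\Omega(d\nu\delta^2)},
\end{equation*}
which is negligible because $d\nu\delta^2\ge nd^{\alpha\epsilon/2}$.

\emph{The simulation.} When $\|S-I\|\le\delta$ we measure the POVM
\begin{equation}\label{eqn:N}
N_a=\mu_a\Big(I+\frac{\Psi(G\phi_a)-S}{1+\delta}\Big),
\end{equation}
and otherwise we take $N_a=\mu_aI$. Let $\bar q=\EE[\gamma\mid\gamma>q]\ge q$. Since $G\phi_a$ is independent of $G(I-\Pi_a)$,
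\begin{equation*}
\EE[K^*\Psi(G\phi_a)K]=I+(\bar q-1)\Pi_a,\qquad\EE[K^*SK]=\Big(1+\frac{\bar q-1}d\Big)I .
\end{equation*}
Substituting into (\ref{eqn:N}), we find
\begin{equation*}
\EE[K^*N_aK]=\Lambda_\eta(M_a)+\mu_aE_a,\qquad\eta=\frac{\bar q-1}{d(1+\delta)},
\end{equation*}
where $E_a$ accounts for the exceptional event. As $\|\Psi\|$ and $\|S\|$ are at most $n/\nu\le d$, the Cauchy--Schwarz inequality shows that $\max_a\|E_a\|$ is negligible. Summing over $a$ shows that $\sum_a\mu_aE_a=0$.

\emph{Removing the error.} Since $\eta_\SN\ge1/(d+1)$, the operators
\begin{equation*}
M_a'=\mu_a\big(I-(d^2-1)\Lambda_{\eta_\SN}^{-1}(E_a)\big)
\end{equation*}
form a POVM for large $d$. By Section \ref{sec:background}, the compression $\sqrt{d/n}\,V$ simulates $\Lambda_{\eta_\SN}(M_a')=\mu_a(I-(d^2-1)E_a)$. We use this scheme with probability $d^{-2}$ and the Gaussian scheme otherwise. The mixed compression does not depend on the POVM, and it simulates exactly $\Lambda_{(1-d^{-2})\eta}(M_a)$. Therefore
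\begin{equation*}
n-1+\Delta_\POVM\ge(q-1)(1-\delta-2/d).
\end{equation*}
By (\ref{eqn:y}) we have $q(\delta+2/d)=o(y)$, and letting $\epsilon\to0$ proves (\ref{eqn:povm}).

Finally, we prove (\ref{eqn:first}). If $n\le\ln^2d$, then $y\sim y_n(\ln d)$, so (\ref{eqn:povm}) matches Theorem \ref{thm:1}. If $n>\ln^2d$, then $y_n(\ln d)=o(n)$, so (\ref{eqn:order}) and Theorem \ref{thm:1} show that both thresholds are $(1+o(1))n/d$.

\end{document}
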